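\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{The optimal exponent for globally solving\\ folded concave penalized learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of globally minimizing a quadratic loss plus a SCAD or MCP penalty over a polyhedron in $\R^d$. Liu, Yao and Li (2016) gave a bound of order $\lceil 3d(3d+1)/\sqrt\eps\,\rceil^r$ convex quadratic programs, in which $r$ is always at least $d$. We show that the cost is governed instead by the number $k$ of eigenvalues of the Hessian of the loss that lie below the concavity of the penalty. A deterministic algorithm solves at most $C\,d\min\{1/\eps,\sqrt{d/\eps}\}^k$ convex quadratic programs, with $C$ depending only on $k$ and the shape of the penalty. For a convex loss its error is at most $\eps$ times the penalty of a global minimizer, even on an unbounded feasible region. A nonconvex loss adds one error term, which cannot be dropped unless $\mathrm P=\mathrm{NP}$. Under the strong exponential time hypothesis the exponent is optimal for every polynomial relation between $d$ and $1/\eps$, already for unconstrained least squares.
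\end{abstract}

\noindent\textit{Key words and phrases.} Approximation scheme, fine-grained complexity, global optimization, hyperplane cuttings, MCP, SCAD.

\section{Introduction}

The SCAD penalty [Fan and Li (2001)] and the MCP [Zhang (2010)] reduce the bias of the LASSO, and global minimizers of the penalized loss have good recovery properties [Zhang and Zhang (2012)]. The usual algorithms, such as local linear approximation [Zou and Li (2008)] and coordinate descent [Breheny and Huang (2011)], are local. In general even a rough approximation of the global minimum is strongly NP-hard [Chen et al.\ (2017)]. It is therefore natural to ask which feature of the data makes the global problem expensive, and how expensive.

With sample size $n$ and dimension $d$, the problem is
\begin{equation}\label{prob}
\min_{\beta\in\Lambda}\ \cL(\beta):=\LL(\beta)+\cP(\beta),\qquad
\LL(\beta)=\tfrac12\beta^\top Q\beta+q^\top\beta,\qquad
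\cP(\beta)=n\sum_{i=1}^dP_\lambda(|\beta_i|).
\end{equation}
Here $Q$ is symmetric, and $\Lambda$ is a nonempty polyhedron, given by $m$ inequalities, on which $\LL$ is bounded below. The penalty has $P_\lambda(0)=0$. Its derivative is $\min\{\lambda,(a\lambda-t)_+/(a-1)\}$ with $a>1$ for SCAD, and $(a\lambda-t)_+/a$ with $a>0$ for the MCP.

Liu, Yao and Li (2016) rewrote \eqref{prob} as a quadratic program in $3d$ variables and as a mixed integer linear program. From the first form and a theorem of Vavasis (1992) they obtained their complexity bound, Theorem 3.1(c): an $\eps$-approximate solution costs
\begin{equation}\label{old}
O\bigl(\lceil 3d(3d+1)/\sqrt\eps\,\rceil^{\,r}\bigr)
\end{equation}
convex quadratic programs, where $r$ counts the negative eigenvalues of the lifted Hessian. Their mixed integer method is shown to terminate finitely.

Quadratic programs with few negative eigenvalues have received much attention since. Cen and Xia (2021) gave a branch-and-bound scheme. Zhang and Xia (2024) showed that, under convex quadratic constraints, the number of subproblems need not depend on the dimension. Del Pia (2026) obtained the guarantee of Vavasis on a Turing machine. Such schemes place a mesh on the negative directions. Either their error or their cost then grows with the size of the feasible region, whereas regression usually has $\Lambda=\R^d$. Hyperplane arrangements give exact algorithms for two related special problems: cardinality-constrained quadratic optimization when all but a few of the smallest eigenvalues coincide [Gao and Li (2013)], and saturated losses in fixed dimension [Lauer (2018)].

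Let $\gamma=n/(a-1)$ for SCAD and $\gamma=n/a$ for the MCP. Our parameter is
\[
k:=\text{the number of eigenvalues of $Q$ that are smaller than $\gamma$}.
\]
It is well known that \eqref{prob} is convex when $k=0$. For an orthonormal eigenbasis $e_j$ of $Q$ with eigenvalues $\nu_j$, put
\[
\delta:=\sum_{j:\,\nu_j<0}|\nu_j|\,\bigl(\osc_{\Lambda}e_j^\top\beta\bigr)^2,
\]
where $\osc$ denotes supremum minus infimum. Thus $\delta=0$ for a convex loss, and $\delta<\infty$ for a bounded $\Lambda$. We seek $\hat\beta\in\Lambda$ such that
\begin{equation}\label{goal}
\cL(\hat\beta)\le\cL(\beta)+\eps\,\{\cP(\beta)+\delta\}\qquad\text{for every }\beta\in\Lambda .
\end{equation}
Write $H(d,\eps):=\min\{1/\eps,\sqrt{d/\eps}\}$. The paper has two main results.
\begin{itemize}
\item[(a)] The guarantee \eqref{goal} can be met with $C\,d\,H(d,\eps)^k$ convex quadratic programs. For fixed $k$ this is a fully polynomial approximation scheme, and it is at most $C\,d\,\eps^{-k}$ programs however large the data are.
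\item[(b)] Under the strong exponential time hypothesis, the power $H^k$ cannot be lowered to $H^{(1-\iota)k}$ for any $\iota>0$, in any polynomial regime of $d$ and $\eps$.
\end{itemize}
We know of no earlier approximation scheme for \eqref{prob} that runs in polynomial time for fixed $k\ge1$ and has a meaningful guarantee on an unbounded region.

Section 2 gives examples and a family of convex majorants. Section 3 states the theorems and describes the algorithm. Section 4 compares the result with \eqref{old}, and Section 5 concludes. The longer proofs are in Section 6.

\section{Setting, examples and convex majorants}

Throughout, $\|\cdot\|$ is the Euclidean norm, $k\ge1$, $0<\eps\le1$, and $C$ denotes constants that depend only on $k$ and $a$. For $T\subset\{1,\dots,d\}$, $I_T$ is the coordinate projection onto $T$ and $x_T=I_Tx$. As in Vavasis (1992), upper bounds count convex programs and exact operations on real numbers, including spectral decompositions.

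\subsection{Examples}

(a) For least squares, $k$ counts the eigenvalues of $X^\top X/n$ below $1/(a-1)$ for SCAD or $1/a$ for the MCP. It is the number of near collinearities in the design. Since $\delta=0$, \eqref{goal} minimizes $\frac12\|y-X\beta\|^2+\cP(\beta)$ within a factor $1+\eps$. It also gives $\cL(\hat\beta)\le\cL(\beta_{\rm true})+\eps\cP(\beta_{\rm true})$. So $\hat\beta$ is an approximate global solution of the kind studied by Zhang and Zhang (2012), with a tolerance that scales with the sparsity of $\beta_{\rm true}$.

(b) A convex piecewise linear term may be added to $\LL$. Its epigraph variables join each subproblem, and the proof of the upper bound uses only its convexity. This covers the absolute, quantile and hinge losses, with $k=d$ and $\delta=0$.

(c) In corrected linear regression $Q$ may be indefinite. A bounded polyhedral side constraint then makes $\delta$ finite.

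\subsection{Convex majorants of the objective}

Measure $\beta$ in units of $a\lambda$ and divide the objective by $\gamma a^2\lambda^2$. This preserves $k$ and \eqref{goal}. From now on $\gamma=1$ and $\cP(\beta)=\sum_ip(\beta_i)$, where $p$ is even, $p(0)=0$ and
\[
p'(t)=\min\{\kappa,(1-t)_+\}\quad(t>0).
\]
Here $\kappa=1-1/a$ for SCAD and $\kappa=1$ for the MCP. For $|t|\ge1$ the function $p$ equals $\bar p:=\kappa-\kappa^2/2\in[\kappa/2,1/2]$. It is $1$-Lipschitz, and by concavity on $[0,\infty)$,
\begin{equation}\label{pbounds}
\bar p\min\{|t|,1\}\le p(t)\le\min\{\kappa|t|,\bar p\}.
\end{equation}
The function $\tilde p(t)=p(t)+t^2/2$ is convex and has second derivative $1$ outside $[-1,1]$. Hence, for any subgradient $g$ of $\tilde p$ at $y$,
\begin{equation}\label{breg}
\tilde p(x)-\tilde p(y)-g(x-y)\ge\tfrac12(|x-y|-2)_+^2 .
\end{equation}

Let $V$ be the span of the $k$ eigenvectors of $Q$ with eigenvalues below $1$. We write $\beta=v+w$ with $v\in V$ and $w\perp V$, and likewise $\beta^0=v^0+w^0$, and so on. The entries $v_i$ are coordinates in $\R^d$, and so are linear forms on $V$. Put $N(\beta)=\sum_{\nu_j<0}|\nu_j|(e_j^\top\beta)^2$, which equals $N(v)$. Then
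\begin{equation}\label{curv}
\beta^\top Q\beta+N(v)\ge\|w\|^2,\qquad\text{and}\qquad N(\beta-\beta')\le\delta\ \text{ for }\beta,\beta'\in\Lambda .
\end{equation}

Charging the full penalty outside a set $T$ gives the majorant
\[
\cL_T(\beta):=\LL(\beta)+\sum_{i\in T}p(\beta_i)+(d-|T|)\bar p\ \ge\ \cL(\beta).
\]
A \emph{corrector} for $T$ is a nonnegative quadratic polynomial $S$ with $\nabla^2S\succeq I_T-Q$. For a corrector, $\cL_T+S$ is the sum of $\sum_{i\in T}\tilde p(\beta_i)$ and a convex quadratic. Minimizing it over a polyhedron in $\Lambda$ is therefore a convex quadratic program in $O(d)$ variables, which we call a \emph{subproblem}. Minima of such functions, and of the piecewise quadratic functions used below, are attained, because a quadratic bounded below on a polyhedron attains its infimum [Frank and Wolfe (1956)].

The next lemma is the classical mesh argument in the form we need.

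\begin{lemma}\label{mesh}
Let $S$ be a corrector for $T$, and let $0<\eta\le\Theta$. With $C(\Theta/\eta)^{k/2}$ subproblems one can find $\hat\beta\in\Lambda$ such that $\cL(\hat\beta)\le\cL_T(\beta)+\eta$ for all $\beta\in\Lambda$ with $S(\beta)\le\Theta$.
\end{lemma}

\begin{proof}
The forms $\nabla^2S$ and $\nabla^2S-(I_T-Q)$ are positive semidefinite. So in some basis $f_j$ of linear forms they equal $\sum s_jf_j^2$ and $\sum t_jf_j^2$, with $s_j,t_j\ge0$. Since $I_T-Q\preceq I-Q$, the set $J=\{j:s_j>t_j\}$ has at most $k$ elements. Let $c$ minimize $S$ on $\R^d$, and put $z(\beta)=(\sqrt{s_j}f_j(\beta-c))_{j\in J}$. Then $\|z(\beta)\|^2\le2S(\beta)$, and $\frac12\|z(\beta)-z_0\|^2$ is a corrector for every $z_0\in\R^J$. Solve its subproblem for each $z_0$ in a $\sqrt\eta$-net of the ball of radius $\sqrt{2\Theta}$, and keep the best point.
\end{proof}

\section{Global optimization techniques}

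\subsection{Complexity of the global problem}

\begin{theorem}\label{upper}
Suppose that $\delta<\infty$. A deterministic algorithm finds $\hat\beta\in\Lambda$ satisfying \eqref{goal} by solving at most
\[
C\,d\,\min\Bigl\{\frac1\eps,\sqrt{\frac d\eps}\Bigr\}^{k}
\]
convex quadratic programs, each with $O(d)$ variables and at most $m+Cd$ constraints. The remaining work is at most this bound times a polynomial in $d$ and $m$ whose degree does not depend on $k$.
\end{theorem}

The strong exponential time hypothesis (SETH) [Impagliazzo and Paturi (2001)] says that for every $\iota>0$ there is a clause width at which satisfiability of formulas with $\nu$ variables cannot be decided in time $O(2^{(1-\iota)\nu})$.

\begin{theorem}\label{lower}
Assume SETH. Fix either penalty, with rational $a$ and $\lambda$. Consider rational instances with $\Lambda=\R^d$ and a least squares loss, and let $\ell$ be the input length. Let $\iota>0$.
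\begin{itemize}
\item[\rm(a)] For each fixed $k\ge1$, no algorithm achieves \eqref{goal} in time $\eps^{-k/2+\iota}\,\ell^{O(1)}$.
\item[\rm(b)] For each $\alpha>0$ and each function $f$, no algorithm achieves \eqref{goal} in time $f(k)\,H(d,\eps)^{(1-\iota)k}\,\ell^{O(1)}$, even on instances with $d=\eps^{-\alpha+o(1)}$.
\end{itemize}
\end{theorem}

Thus, when $d=\eps^{-\alpha}$, the optimal exponent of $1/\eps$ is $k(1+\min\{\alpha,1\})/2$ to leading order in $k$. It rises from $k/2$ to $k$ as $\alpha$ goes from $0$ to $1$, and then stays at $k$.

The term $\delta$ in \eqref{goal} cannot be dropped unless $\mathrm P=\mathrm{NP}$. Minimizing a quadratic with one negative eigenvalue is NP-hard [Pardalos and Vavasis (1991)], even on the unit box and with a gap of polynomial bit length [Chen and Xia (2026), Corollary 1 and its proof]. Add a small multiple of $\|\beta\|^2$ to that quadratic and multiply by a large constant. The result has $k\le1$ and a gap larger than the whole range of $\cP$.

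\subsection{Search in a neighborhood}

For $\beta^0\in\Lambda$ and $\mu\ge1$, let $\cB(\beta^0,\mu)$ be the set of $\beta\in\Lambda$ with
\[
\|w-w^0\|^2\le\mu,\qquad N(v-v^0)\le\mu,\qquad\sum_i\min\{(\beta_i-\beta_i^0)^2,1\}\le\mu .
\]
This set may be unbounded and nonconvex. Theorem \ref{upper} rests on the following result.

\begin{proposition}\label{core}
Let $0<\eta\le\mu$ and $\eta_1=\max\{\eta,1\}$. With at most
\[
C\,(\mu/\eta_1)^{k+1/2}\,(\eta_1/\eta)^{k/2}
\]
subproblems one can find $\hat\beta\in\Lambda$ such that $\cL(\hat\beta)\le\cL(\beta)+\eta$ for all $\beta\in\cB(\beta^0,\mu)$.
\end{proposition}

The idea is as follows. If $w$ were known, the penalty on coordinate $i$ would vary only in the slab $\{v\in V:|v_i+w_i|<1\}$, and we could cut $V$ into cells that meet little of these slabs. But $w$ is unknown, so the slabs are too. We alternate between cutting and solving a subproblem on each cell. The solution estimates $w$ accurately enough to place the slabs for the next cut.

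\subsubsection{Two geometric lemmas}

The first lemma uses peeling, as in Agarwal, Har-Peled and Yu (2008). We need the following fact on barycentric spanners [Awerbuch and Kleinberg (2008)]. In any finite set of vectors one can find, in polynomial time, a basis of their span in which all of them have coefficients in $[-2,2]$.

\begin{lemma}\label{peel}
Given $\mu\ge1$, one can compute a set $Y$ with $|Y|\le k(\mu+1)$ such that every $v\in V$ with $\sum_i\min\{v_i^2,1\}\le\mu$ satisfies $\sum_{i\notin Y}v_i^2\le4k^2\mu$.
\end{lemma}

\begin{proof}
Repeat $\lfloor\mu\rfloor+1$ times: choose such a basis among the remaining forms $v\mapsto v_i$, and move its indices to $Y$. At most $\mu$ coordinates have $|v_i|\ge1$, so one of these bases contains none of them. Hence $|v_i|\le2k$ for $i\notin Y$, which gives $v_i^2\le4k^2\min\{v_i^2,1\}$.
\end{proof}

The second lemma uses the cutting theorem of Chazelle (1993). Given $h$ hyperplanes in $\R^k$ and $\tau\le h$, one can compute at most $c_k\tau^k$ closed, possibly unbounded, $k$-dimensional simplices that cover $\R^k$, such that the interior of each meets at most $h/\tau$ hyperplanes. For fixed $k$ the time is $O(h\tau^{k-1})$.

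\begin{lemma}\label{cut}
Let $\sigma\subset V$ be a polyhedron, and let each of $g_1,\dots,g_J$ be a continuous, strictly increasing function of a linear form. Suppose that $\sum_j\osc_\sigma g_j\le W$, where $W>0$. For any integer $\tau\ge2$, one can cover $\sigma$ by at most $c_k\tau^k$ polyhedra $\sigma'\subset\sigma$ with $\sum_j\osc_{\sigma'}g_j\le3W/\tau$.
\end{lemma}

\begin{proof}
For each $g_j$ that is not constant on $\sigma$, take its level hyperplanes at spacing $W/(J\tau)$ throughout $g_j(\sigma)$. Choose the offsets so that all hyperplanes are distinct. There are at most $2J\tau$ of them, and we add arbitrary ones to reach this number. Apply the cutting theorem and intersect its simplices with $\sigma$. If $n_j$ hyperplanes of $g_j$ meet the interior of a simplex, then $\osc_{\sigma'}g_j\le(n_j+1)W/(J\tau)$. Finally, $\sum_jn_j\le2J$.
\end{proof}

\subsubsection{The algorithm}

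Fix an integer $\tau\ge60$ with $c_k\tau^k\le(\tau/15)^{k+1/2}$, and put
\[
K=4\tau,\qquad R=100\tau^2,\qquad M=400k^4R\mu,\qquad\Phi(x)=\frac{x}{1+|x|/R}.
\]
The function $\Phi$ has range $(-R,R)$ and derivative $(1+|x|/R)^{-2}$.

Apply Lemma \ref{peel} with $4\mu$ in place of $\mu$. This gives $Y$ with $|Y|\le5k\mu$, and we let $Z$ be its complement. Choose linear forms $\ell_1,\dots,\ell_k$ on $V$ with $\|v_Z\|^2+N(v)=\sum_j\ell_j(v)^2$.

A \emph{node} is a pair $(\sigma,\bar w)$, where $\sigma\subset V$ is a polyhedron and $\bar w\in\R^d$ satisfies $\bar w_Z=w^0_Z$. Its \emph{load} is
\[
\sum_{i\in Y}\osc_\sigma\Phi(v_i+\bar w_i)+\sqrt M\sum_{j=1}^k\osc_\sigma\ell_j .
\]
Nodes of level $l$ will have load at most $W_l:=M(15/\tau)^l$. The only node of level $0$ has
\[
\sigma=\{v:|\ell_j(v-v^0)|\le5k\sqrt\mu\text{ for all }j\},\qquad\bar w=w^0 .
\]
Its load is at most $10kR\mu+10k^2\sqrt{\mu M}\le M$.

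Let $l^*$ be the least $l\ge1$ with $KW_l<\eta_1$. Process each node of each level $l<l^*$ as follows, writing $W=W_l$, $W'=3W/\tau$ and $\theta=W'/M$. Note that $W_{l+1}=5W'$.

\begin{enumerate}
\item \emph{Cut.} By Lemma \ref{cut}, cover $\sigma$ by polyhedra $\sigma'$ such that $(\sigma',\bar w)$ has load at most $W'$. Perform the remaining steps for each nonempty $\sigma'$.
\item \emph{Solve.} Pick $\hat v\in\sigma'$. For $i\in Y$ let $\omega_i=\osc_{\sigma'}v_i$. Put
\[
T=Z\cup\{i\in Y:\omega_i\le1/\tau,\ |\hat v_i+\bar w_i|\le R\}.
\]
With $\theta_i=\theta$ on $Z$ and $\theta_i=\theta+\omega_i$ on $T\cap Y$, define
\[
2S(\beta)=N(v-\hat v)+\sum_{i\in T}\bigl\{(1+\theta_i^{-1})(v_i-\hat v_i)^2+\theta_i(w_i-\bar w_i)^2\bigr\}.
\]
Let $\beta^1$ minimize $\cL_T+S$ over $\{\beta\in\Lambda:v\in\sigma'\}$. If this set is empty, discard $\sigma'$.
\item \emph{Update.} Replace the entries of $\bar w$ in $Y$ by those of $w^1$. Keep the resulting node on $\sigma'$ at level $l+1$ if its load is at most $W_{l+1}$.
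\item \emph{Refine.} If $\eta<1$ and $l+1=l^*$, apply Lemma \ref{mesh} to $T$ and $S$ with $\Theta=1$.
\end{enumerate}
The output is the point with the least value of $\cL$ among $\beta^0$ and all computed points.

The function $S$ is indeed a corrector. By \eqref{curv} and $(v_i+w_i)^2\le(1+\theta_i^{-1})v_i^2+(1+\theta_i)w_i^2$, every $\beta\in\R^d$ satisfies
\begin{equation}\label{hess}
\beta^\top(Q-I_T+\nabla^2S)\beta\ge\sum_{i\notin T}w_i^2 .
\end{equation}

\section{Comparison with the quadratic programming bound}

For either penalty, the lifted Hessian of Liu, Yao and Li (2016) is the direct sum of $Q$ and $d$ blocks of size $2\times2$ with negative determinant. So the exponent in \eqref{old} is $r=d+\#\{j:\nu_j<0\}$, and
\[
k\le d\le r .
\]
The bound \eqref{old} is at least $(9d^2/\sqrt\eps)^d$ even when \eqref{prob} is convex. Theorem \ref{upper} replaces the factor $\eps^{-r/2}$ by $\eps^{-k/2}$, and for fixed $k$ its dependence on $d$ is polynomial.

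The error criteria also differ. The bound \eqref{old} refers to
\[
\cL(\hat\beta)-\min\cL\le\eps\{\cL(\bar\beta)-\min\cL\}\qquad\text{for some }\bar\beta\in\Lambda,
\]
under the assumption that $m<d$ and the constraint matrix has full rank. Then $\Lambda$ is affinely equivalent to $\R_+^m\times\R^{d-m}$, on which a nonconstant quadratic is unbounded. So for a nonconstant loss every feasible point meets that criterion. Del Pia (2026) notes this weakness of range-based criteria in general. For a convex loss, the error in \eqref{goal} at a global minimizer $\beta^*$ is only $\eps\cP(\beta^*)$.

When $m<d$ and the loss is nonconvex, $\delta$ is infinite, and when $k$ is close to $d$, the constant $C$ is large. In these cases the standard enumeration of faces already improves on \eqref{old}. We record it for completeness.

\begin{proposition}\label{enum}
An exact solution of \eqref{prob} can be found with at most $2^m7^d$ linear programs. For $m<d$ this number is smaller than $\{3d(3d+1)\}^d$.
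\end{proposition}

\begin{proof}
For each coordinate, choose either the point $0$ or one of the at most six closed intervals on which $p$ is quadratic. Also choose a set of constraints to hold with equality. The zero coordinates and these equalities define an affine space. The stationary points of the chosen quadratic on that space form an affine set on which the quadratic is constant. One linear program finds a point of this set in $\Lambda$ and in the chosen intervals, if there is one. Since $p$ is differentiable away from $0$, a global minimizer is such a stationary point for the choice given by its zero set, its intervals and its active constraints.
\end{proof}

\section{Conclusion}

The cost of approximating the global minimum of a SCAD or MCP penalized quadratic loss is governed by the number $k$ of directions in which the loss is less curved than the penalty. Up to factors polynomial in the input and a constant depending on $k$, the cost is at most $\min\{1/\eps,\sqrt{d/\eps}\}^k$, and under SETH this exponent is optimal.

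The results have three limits. First, the constant $C$ inherits the constant of the cutting theorem, and we do not know whether it can be made singly exponential in $k$. Second, the upper bound is in the real-number model while the lower bound concerns Turing machines, and we have not analyzed bit lengths in the algorithm. Third, least squares has $k\ge d-n$, so the method is not efficient when $d$ is much larger than $n$.

\section{Proofs of Proposition \ref{core} and Theorems \ref{upper} and \ref{lower}}

\begin{proof}[Proof of Proposition \ref{core}]
Level $l$ arises from at most $(c_k\tau^k)^l\le(M/W_l)^{k+1/2}$ cells, and $M/W_{l^*}\le C\mu/\eta_1$. Step 4 costs $C\eta^{-k/2}$ subproblems per cell. This gives the stated count.

Fix $\beta=v+w\in\cB(\beta^0,\mu)$. We may assume that every computed point has a larger value of $\cL$ than $\beta$, since otherwise we are done. Say that a node $(\sigma,\bar w)$ of level $l$ \emph{tracks} $\beta$ if
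\begin{equation}\label{track}
v\in\sigma\qquad\text{and}\qquad\sum_{i\in Y}(|w_i-\bar w_i|-3)_+^2\le KW_l .
\end{equation}
The inequality $\min\{(x+y)^2,1\}\le2\min\{x^2,1\}+2y^2$ gives $\sum_i\min\{(v_i-v^0_i)^2,1\}\le4\mu$. By Lemma \ref{peel}, $\sum_j\ell_j(v-v^0)^2\le17k^2\mu$. Also $\|w-w^0\|^2\le\mu$. So the node of level $0$ tracks $\beta$.

Suppose that a node of level $l<l^*$ tracks $\beta$, and consider a cell $\sigma'$ from Step 1 that contains $v$. Put $x_i=|w_i-\bar w_i|$. Since $R/2-3\ge R/4$, \eqref{track} gives
\begin{equation}\label{far}
\#\{i\in Y:x_i>R/2\}\le16KW/R^2\le W' .
\end{equation}

\emph{The majorant is nearly tight at $\beta$.} Let $F=\{i\notin T:|\beta_i|<1\}$. We claim that
\begin{equation}\label{excess}
2\{\cL_T(\beta)+S(\beta)-\cL(\beta)\}\le2S(\beta)+|F|\le KW_{l+1}.
\end{equation}
The first inequality holds because $\bar p\le1/2$.

To bound $|F|$, let $i\in F$ with $x_i\le R/2$. Then $|v_i+\bar w_i|\le1+R/2$. If $\omega_i\le1/\tau$, we would have $|\hat v_i+\bar w_i|\le R$ and hence $i\in T$. So $\omega_i>1/\tau$, and the range of $v_i+\bar w_i$ over $\sigma'$ contains an interval of length $1/\tau$ inside $[-R,R]$. There $\Phi'\ge1/4$, so $i$ contributes at least $1/(4\tau)$ to the load. Together with \eqref{far}, this gives $|F|\le(K+1)W'$.

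To bound $S(\beta)$, note that $\theta\le3/\tau$. For $i\in T\cap Y$ we have $|v_i+\bar w_i|\le2R$ throughout $\sigma'$, so $\Phi'\ge1/9$ there. Hence $\sum_{T\cap Y}\omega_i\le9W'$. The load also gives $\sum_j\ell_j(v-\hat v)^2\le W'^2/M=\theta W'$. The four parts of $2S(\beta)$ therefore satisfy
\begin{align*}
N(v-\hat v)+(1+\theta^{-1})\|(v-\hat v)_Z\|^2&\le2W',\\
\theta\|(w-w^0)_Z\|^2\le\theta\mu&\le W',\\
\sum_{T\cap Y}(1+\theta_i^{-1})(v_i-\hat v_i)^2\le2\sum_{T\cap Y}\omega_i&\le18W',\\
\sum_{T\cap Y}\theta_ix_i^2\le18\sum_{T\cap Y}\theta_i+\frac8\tau KW&\le180W'+\frac83KW'.
\end{align*}
The last line uses $x^2\le18+2(x-3)_+^2$, $\theta_i\le4/\tau$, $\theta|Y|\le W'$ and \eqref{track}. In total, $2S(\beta)+|F|\le(202+\frac{11}3K)W'\le5KW'$, which proves \eqref{excess}.

\emph{The updated node tracks $\beta$.} The point $\beta$ is feasible in Step 2. Optimality of $\beta^1$, together with \eqref{breg} and \eqref{hess}, gives
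\[
\sum_{i\in T}(|\beta_i-\beta_i^1|-2)_+^2+\sum_{i\notin T}(w_i-w_i^1)^2\le2\{(\cL_T+S)(\beta)-(\cL_T+S)(\beta^1)\}.
\]
Since $(\cL_T+S)(\beta^1)\ge\cL(\beta^1)>\cL(\beta)$, the right side is at most $KW_{l+1}$ by \eqref{excess}. On $T\cap Y$ we have $|v_i-v_i^1|\le1$. Therefore
\begin{equation}\label{newnoise}
\sum_{i\in Y}(|w_i-w_i^1|-3)_+^2\le KW_{l+1}.
\end{equation}

It remains to see that the node is kept. A shift of the argument by at most $R$ changes $\Phi'$ by a factor of at most $4$. So a coordinate with $|w_i^1-\bar w_i|\le R$ contributes at most four times its previous load. Every other $i\in Y$ has $x_i>R/2$ or $|w_i-w_i^1|>R/2$. By \eqref{track} and \eqref{newnoise}, there are at most $32KW/R^2$ of these, and each contributes at most $2R$. The new load is thus at most $4W'+64KW/R\le5W'=W_{l+1}$.

\emph{The last level.} By induction, some cell produced at level $l^*-1$ satisfies \eqref{excess}, so $2S(\beta)+|F|<\eta_1$. If $\eta\ge1$, Step 2 gives $\cL(\beta^1)\le\cL(\beta)+\eta$. If $\eta<1$, then $F$ is empty, so $\cL_T(\beta)=\cL(\beta)$. Also $S(\beta)\le1$, and Step 4 gives the required point.
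\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Linear programs give $\delta$ and a point $c\in\Lambda$. Write $H=H(d,\eps)$. We first assume that $\delta\le d$.

Let $\beta^\circ$ minimize $\LL+(1+\eps)\cP$ over $\Lambda$, and put $s=\cP(\beta^\circ)+\delta\le3d/2$. It suffices to find $\hat\beta$ with $\cL(\hat\beta)\le\cL(\beta^\circ)+\eps s$, since \eqref{goal} then follows from the definition of $\beta^\circ$. The algorithm does not know $s$. It runs the procedures of both cases below and returns the best point.

\emph{Case 1: $s\ge\bar p$.} Let $\Psi(\beta)=\LL(\beta)+16\sum_ip(\beta_i/4)$, the objective with $\lambda$ replaced by $4\lambda$. By concavity and monotonicity of $p$,
\[
\LL+4\cP\le\Psi\le\LL+16\cP .
\]
We claim that for $\beta'\in\Lambda$ and $g\ge s$,
\begin{equation}\label{anchor}
\Psi(\beta')-\LL(\beta^\circ)\le g\quad\Longrightarrow\quad\beta^\circ\in\cB(\beta',3g/\bar p).
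\end{equation}
The definition of $\beta^\circ$ gives $\LL(\beta')+2\cP(\beta')\ge\LL(\beta^\circ)$, so $\cP(\beta')\le g/2$. Put $x=\beta^\circ-\beta'$. By \eqref{pbounds},
\[
\sum_i\min\{x_i^2,1\}\le\{\cP(\beta')+\cP(\beta^\circ)\}/\bar p\le3g/\bar p .
\]
The midpoint $\beta''$ of $\beta'$ and $\beta^\circ$ has $\cP(\beta'')\le\cP(\beta')+\cP(\beta^\circ)$. Using the definition of $\beta^\circ$ again, $\LL(\beta'')\ge\LL(\beta^\circ)-2\cP(\beta')$. Hence
\[
x^\top Qx\le4\{\LL(\beta')+\LL(\beta^\circ)-2\LL(\beta'')\}\le4\{\LL(\beta')-\LL(\beta^\circ)+4\cP(\beta')\}\le4g .
\]
By \eqref{curv}, $N(x)\le\delta\le g$ and $\|w^\circ-w'\|^2\le5g$. Since $3/\bar p\ge6$, this proves \eqref{anchor}.

Let $\beta^{(0)}$ minimize the convex function $\LL(\beta)+\frac12N(\beta-c)$ over $\Lambda$, and put $g_j=9d\,2^{-j}$. Then $\Psi(\beta^{(0)})-\LL(\beta^\circ)\le\delta/2+8d\le g_0$. For $j=0,1,\dots$, while $g_j\ge\bar p$, make two calls to Proposition \ref{core} with center $\beta^{(j)}$ and $\mu=3g_j/\bar p$.
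\begin{itemize}
\item[(i)] Apply it to $\cL$ with $\eta=\eps g_j/64$, and record the output.
\item[(ii)] Apply it to $\Psi$ with $\eta=g_j/64$, and call the output $\beta^{(j+1)}$.
\end{itemize}
Call (ii) is made in the variable $\beta/4$, in which $\Psi/16$ has the normalized form with the same $Q$. This rescaling does not increase the three quantities that define $\cB$. The error in $\Psi$ is at most $16\eta=g_j/4$.

If $\Psi(\beta^{(j)})-\LL(\beta^\circ)\le g_j$ and $g_j\ge64s$, then \eqref{anchor} gives
\[
\Psi(\beta^{(j+1)})\le\Psi(\beta^\circ)+g_j/4\le\LL(\beta^\circ)+16s+g_j/4\le\LL(\beta^\circ)+g_{j+1}.
\]
So the hypothesis of \eqref{anchor} holds at the first $j$ with $g_j<64s$. This $j$ has $g_j\ge s\ge\bar p$, so it is reached, and its call (i) has error at most $\eps s$.

Each call (ii) costs $C$ subproblems. In call (i), $\mu/\eta\le C/\eps$ and $\mu/\eta_1\le C\min\{d,1/\eps\}$. Its cost is therefore at most
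\[
C\Bigl(\frac\mu{\eta_1}\Bigr)^{1/2}\Bigl(\frac\mu{\eta_1}\cdot\frac\mu\eta\Bigr)^{k/2}\le C\sqrt d\,H^k .
\]
There are at most $C\log(2d)$ values of $j$, so the total is at most $CdH^k$.

\emph{Case 2: $s<\bar p$.} By \eqref{pbounds}, all $|\beta_i^\circ|<1$ and $\|\beta^\circ\|\le s/\bar p$. Take $T=\{1,\dots,d\}$ and the corrector $S(\beta)=\frac12\|\beta\|^2+\frac12N(\beta-c)$. Then $S(\beta^\circ)\le\max\{\delta,s^2/\bar p^2\}$. Make three kinds of attempts.
\begin{itemize}
\item Minimize $\cL+S$. This succeeds if $S(\beta^\circ)\le\eps s$.
\item If $\delta>0$, apply Lemma \ref{mesh} with $(\Theta,\eta)=(\delta,\eps\delta)$. This succeeds if $s^2/\bar p^2\le\delta$.
\item For each $u=2^{-j}\bar p\ge\eps\bar p^2$ with $j\ge0$, apply Lemma \ref{mesh} with $(\Theta,\eta)=(u^2/\bar p^2,\eps u/2)$.
\end{itemize}
If neither of the first two applies, then $S(\beta^\circ)\le s^2/\bar p^2$ and $s>\eps\bar p^2$, so the third succeeds for the $u$ in $[s,2s)$. The costs form a geometric series, with total at most $C\eps^{-k/2}\le CH^k$.

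\emph{Large $\delta$.} Now let $\delta>d$, and put $\delta'=\max\{d,\eps\delta\}$. For each negative eigenvalue, split the range of $e_j^\top\beta$ into $\lceil\sqrt{\delta/\delta'}\rceil$ equal parts. This divides $\Lambda$ into at most $(4\delta/\delta')^{k/2}$ polyhedra, each with parameter at most $\delta'$.

If $\eps\delta\ge d$, minimize $\LL(\beta)+\frac12N(\beta-c)$ on each nonempty piece, with $c$ in that piece. The error in $\cL$ is at most $(\delta'+d)/2\le\eps\delta$, and the cost is $C\eps^{-k/2}$. If $\eps\delta<d$, apply the first part of the proof to each piece with accuracy $\eps'=\eps\delta/(2d)$. The error is at most $\eps'\cdot3d/2\le\eps\delta$, and the cost is at most
\[
Cd\,(4\delta/d)^{k/2}\bigl(\min\{d,1/\eps'\}/\eps'\bigr)^{k/2}\le CdH^k .
\]

\emph{Remaining work.} Every call of Proposition \ref{core} has $\mu\le Cd$. So $l^*\le C\log(2d)$, and each cell has at most $C\log(2d)$ constraints. The work per cell consists of linear algebra, one cutting of at most $Cd$ hyperplanes, and $O(d)$ linear programs in $k$ variables. The latter take linear time for fixed $k$ [Megiddo (1984)].
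\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We split the variables of a formula into $k$ blocks, as in P\u atra\c scu and Williams (2010), and encode each block along one flat direction of the loss. A leading digit is selected by kinks of the penalty. The other digits are selected by playing a concave square against a linear overestimate, an idea of Pardalos and Vavasis (1991). We work in normalized units.

Take a formula of bounded width with $\nu$ variables and $h=\nu^{O(1)}$ clauses. Fix $k$ and $\chi\in[0,1]$. Implied constants may depend on these, on $a$ and on the width. Put
\[
b=\lceil\sqrt\nu\rceil,\qquad b_0=\lceil\chi\nu/k\rceil,\qquad L=\lceil(1-\chi)\nu/(kb)\rceil,
\]
and let $D_0=2^{b_0}$ and $D_1=\dots=D_L=D=2^b$. Distribute the variables among $k$ blocks of $b_0+Lb$ bits. An assignment to a block is then a list of digits $j_l\in\{0,\dots,D_l-1\}$, $0\le l\le L$.

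\emph{Step 1: parameters.} Each block has a real parameter $t$ and real vectors $\rho^l=(\rho^l_{je})$, where $0\le l\le L$, $0\le j<D_l$ and $e\in\{0,1\}$. Put $\pi^l_j=\rho^l_{j0}+\rho^l_{j1}$ and $\xi_l=\sum_j\rho^l_{j1}$. We restrict $\rho$ to the affine space
\begin{equation}\label{digits}
\sum_j\pi_j^l=1,\qquad\xi_L=0,\qquad D\xi_{l-1}=\sum_jj\pi_j^l+\xi_l/4\quad(1\le l\le L).
\end{equation}
Call $\rho$ \emph{proper} if it is nonnegative, and then put $\Delta_l=1-\max_j\pi_j^l$. Call it \emph{pure} if, in addition, all $\Delta_l=0$. Every list of digits is realized by a pure $\rho$, as one sees by solving \eqref{digits} from $l=L$ downward.

\emph{Step 2: coefficients and loss.} Each coefficient $\beta_i$ will be an affine function of the parameters, and the loss will be a convex quadratic function of $\rho$ alone. Put
\[
\Gamma=\lceil16/\kappa\rceil,\qquad\theta=\frac\kappa{2\Gamma},\qquad c=1-\frac\kappa2,\qquad s_l=\frac\theta2(8D)^{-l},\qquad\zeta=\frac{\kappa s_L^2}{hk^2(L+1)^2}.
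\]
Let $\phi(x)=p(x)-\kappa x+x^2/2$ for SCAD, and $\phi(x)=p(x)-x+x^2$ for the MCP. In both cases $\phi$ is convex and $\phi(x)\ge2\kappa(-x)_+$. Moreover, $\phi(x)\le x^2$ for $x\ge0$, and $\phi(x)=x^2/2$ on some interval $[0,x_0]$ with $x_0>0$. A \emph{barrier at $x$} is a coefficient equal to $x$ together with the loss term $\phi(x)-p(x)$. Its total cost is $\phi(x)$. An integer $B\ge1/x_0$ will be chosen in Step 4.

The instance has four parts, of which the first three are repeated for each block.
\begin{itemize}
\item[(i)] For $j<D_0$, put $t_j=t-10j$ and $y_j=\theta\rho^0_{j1}$. Include $\Gamma^2-1$ copies of each of the two coefficients $t_j-y_j\pm\theta(1-\pi_j^0)$, and one copy of each of $c\pm\Gamma t_j$. Add the loss $(\Gamma^2-1)\{y_j^2+\theta^2(\pi_j^0)^2\}$.
\item[(ii)] For each entry $u$ of $\rho^l$, include $B^2$ barriers at $s_lu/B$.
\item[(iii)] For each $l$, add the loss $s_l^2(2\xi_l^2+\xi_l-\frac12)$. For $l\ge1$, also add $64s_l^2\psi_l$, where $\psi_l=\sum_j(j^2\pi_j^l+j\rho_{j1}^l/2)$.
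\item[(iv)] For each clause, include a barrier at $\zeta(U-1)$. Here $U$ is the sum of $\pi_j^l$ over all blocks, levels and digits $j$ whose bits satisfy the clause.
\end{itemize}
Let $G(t,\rho)$ be the resulting objective, loss plus penalty.

\emph{Step 3: proper parameters.} Let $\rho$ be proper, and consider one block. Choose $j$ with $|t_j|$ least. For every other index, $|t_{j'}|\ge5$, and all its $2\Gamma^2$ coefficients in (i) have penalty $\bar p$. Put
\[
z=\min\{|t_j-y_j|+\theta(1-\pi_j^0),\,1\}.
\]
The copies for index $j$ have total penalty at least $(\Gamma^2-1)\bar pz$. The function $x\mapsto p(c+\Gamma x)+p(c-\Gamma x)$ is $2\Gamma$-Lipschitz with values in $[0,1]$. On $[0,\theta]$ it equals $2p(c)-\Gamma^2x^2$, because $p''=-1$ on $(1-\kappa,1)$. Its value at $t_j$ is therefore at least $2p(c)-\Gamma^2y_j^2-2\Gamma z$. The loss in (i) is at least $(\Gamma^2-1)(y_j^2+\theta^2-2\theta z)$. Our choice of $\Gamma$ gives $(\Gamma^2-1)(\bar p-2\theta)\ge7\kappa\Gamma^2/32\ge2\Gamma+1$. So part (i) costs at least
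\begin{equation}\label{sel}
K_0-y_j^2+z\ \ge\ K_0-4s_0^2\xi_0^2+16s_0^2\Delta_0,
\end{equation}
where $K_0=2p(c)+2\Gamma^2(D_0-1)\bar p+(\Gamma^2-1)\theta^2$. Here we used $y_j\le\theta\xi_0$, $z\ge\theta\Delta_0$ and $\theta\ge16s_0^2$.

At level $l$, part (ii) costs $\frac12s_l^2\|\rho^l\|^2$. Keeping only the two entries of a heaviest digit gives $\|\rho^l\|^2\ge\xi_l^2+(1-\xi_l)^2-2\Delta_l$. So (ii) and the first term of (iii) together cost at least
\begin{equation}\label{bar}
3s_l^2\xi_l^2-s_l^2\Delta_l .
\end{equation}

For $l\ge1$, let $(J,E)$ and $(J',E')$ be independent with law $\rho^l$. By \eqref{digits},
\[
\psi_l+\frac{\xi_l^2}{16}-D^2\xi_{l-1}^2=\frac12\,\mathbb E\Bigl[(J-J')^2+\frac12(J-J')(E-E')\Bigr]\ge\frac14\,\mathbb P(J\ne J')\ge\frac{\Delta_l}4 .
\]
Since $s_{l-1}=8Ds_l$, it follows that
\begin{equation}\label{var}
64s_l^2\psi_l\ge s_{l-1}^2\xi_{l-1}^2-4s_l^2\xi_l^2+16s_l^2\Delta_l .
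\end{equation}

Add \eqref{sel}, \eqref{bar} and \eqref{var} over all levels. The terms in $\xi_l^2$ cancel, because $\xi_L=0$. Thus the block costs at least $K_0+15\sum_ls_l^2\Delta_l$. All these inequalities are equalities when $\rho$ is pure with leading digit $j$ and $t=10j+y_j$.

\emph{Step 4: improper parameters do not help.} Let $\rho$ satisfy \eqref{digits}, and let $n_l$ be the total negative mass of $\rho^l$. We build a proper $\tilde\rho$ from $l=L$ downward. First replace $\rho^l$ by $(\rho^l)_+/(1+n_l)$, which is at $\ell_1$ distance $2n_l$ from it. Then move mass between $e=0$ and $e=1$, keeping the digit marginals, until $\tilde\xi_l$ has the value in $[0,1]$ that \eqref{digits} prescribes. With $x_l=|\xi_l-\tilde\xi_l|$, we obtain
\[
\|\rho^l-\tilde\rho^l\|_1\le6n_l+2x_l,\qquad x_L=0,\qquad x_{l-1}\le2n_l+x_l/(4D).
\]
The last inequality gives $s_{l-1}x_{l-1}\le16Ds_ln_l+2s_lx_l$. Since $L=O(\sqrt\nu)$,
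\begin{equation}\label{repair}
\sum_ls_l\|\rho^l-\tilde\rho^l\|_1\le2^{O(\sqrt\nu)}\sum_ls_ln_l .
\end{equation}

For an entry $u$ of $\rho^l$ and the corresponding $\tilde u\in[0,1]$, the properties of $\phi$ give
\[
B^2\phi(s_lu/B)\ge2\kappa Bs_l(-u)_++\tfrac12s_l^2\tilde u^2-s_l^2|u-\tilde u| .
\]
To see this, compare $u$ with its nearest point in $[0,1]$. The penalties in (i) are $O(s_0)$-Lipschitz in $\rho^0$ for the $\ell_1$ norm. All remaining terms are convex in $\rho$, and at a proper point their subgradient entries at level $l$ are $O(D^2s_l)$. These bounds do not depend on $B$. By \eqref{repair}, summing over blocks,
\[
G(t,\rho)\ge G(t,\tilde\rho)+\bigl(2\kappa B-2^{O(\sqrt\nu)}\bigr)\sum s_ln_l .
\]
We choose $B=2^{O(\sqrt\nu)}$ large enough that the last coefficient is nonnegative.

\emph{Step 5: the gap.} If the formula is satisfiable, take the pure parameters of a satisfying assignment. Every clause has $1\le U\le k(L+1)$, so
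\[
\inf G\le kK_0+h\zeta^2k^2(L+1)^2\le kK_0+\kappa\zeta/4 .
\]
Suppose that it is unsatisfiable, and let $\rho$ be proper. Let $\Delta$ be the sum of all $\Delta_l$ over all blocks. The assignment formed by the heaviest digits falsifies some clause, and that clause has $U\le\Delta$. Hence
\[
G\ge kK_0+15s_L^2\Delta+2\kappa\zeta(1-\Delta)_+\ge kK_0+2\kappa\zeta .
\]
By Step 4, this holds for all $\rho$ satisfying \eqref{digits}.

\emph{Step 6: an unconstrained instance.} The map $(t,\rho)\mapsto\beta$ is an affine bijection onto an affine subspace of $\R^d$. Let $\Pi$ be the orthogonal projection onto that subspace, and let $\LL_0$ be the loss defined on it. Set
\[
\LL(\beta)=\LL_0(\Pi\beta)+\frac{d}{2\kappa\zeta}\|\beta-\Pi\beta\|^2 .
\]
Since $\cP$ is $\sqrt d$-Lipschitz, the minimum of $\cL$ on $\R^d$ lies between $\inf G-\kappa\zeta/2$ and $\inf G$.

The Hessian $Q$ is positive semidefinite and vanishes on the $k$ directions in which only the parameters $t$ move. On the subspace of codimension $k$ where the parameters $t$ of $\Pi\beta$ are fixed, $Q\succeq I$. This is because the loss terms in (i), (ii) and (iv) have quadratic part at least half the squared change of their coefficients. So exactly $k$ eigenvalues lie below $1$. The loss is convex and bounded below, so it is a least squares loss up to a constant.

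Take $\eps=\kappa\zeta/d$. Since $\cP\le d/2$, a point satisfying \eqref{goal} has $\cL(\hat\beta)<kK_0+\kappa\zeta$ exactly when the formula is satisfiable. With fast arithmetic, this test takes time nearly linear in the length of $\hat\beta$, up to a factor polynomial in $\ell$.

\emph{Step 7: running time.} The instance is rational. Its length and its construction time are at most $(d\nu)^{O(1)}$, with an exponent independent of $k$ and of the width. Up to additive terms $O(\sqrt\nu)$,
\[
\log_2d=\frac{\chi\nu}k,\qquad\log_2\frac1\eps=\frac{(2-\chi)\nu}k,\qquad\log_2H(d,\eps)=\frac\nu k .
\]

For (a), take $\chi=0$. We may assume $\iota<k/2$. The supposed algorithm would decide satisfiability at every fixed width in time $2^{(1-2\iota/k)\nu+o(\nu)}$, contrary to SETH.

For (b) with $\alpha\le1$, take $\chi=2\alpha/(1+\alpha)$. For $\alpha>1$, take $\chi=1$ and append coefficients with loss $\beta_i^2/2$ until the dimension is $\eps^{-\alpha+o(1)}$. These are zero at the comparison point, so the test in Step 6 is unchanged, and $H=1/\eps$. In both cases we may assume $\iota<1$, and satisfiability is decided in time $2^{(1-\iota+c'/k)\nu+o(\nu)}$, where $c'$ depends on neither $k$ nor the width. Taking $k>2c'/\iota$ contradicts SETH.
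\end{proof}

\end{document}
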